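# Monolithic scattered compacta and separable complementation: the critical height is ω₁·ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer, Koszmider and Kubiś proved that, for the compact space $K$ of height 3 induced by an almost disjoint family of countable sets, $C(K)$ has the controlled separable complementation property if and only if $K$ is monolithic. We prove this equivalence for all scattered compacta of height less than $\omega_1\cdot\omega$. The bound is optimal: in ZFC there is a monolithic compactum of height $\omega_1\cdot\omega+1$ whose function space fails even the ordinary separable complementation property. This answers negatively their question whether a weak\* monolithic dual ball implies the controlled property. For countable height we obtain norm-one projections induced by retractions, and this bound is optimal too.

## 1. Introduction

Compact spaces are Hausdorff, Banach spaces are real, and operators are bounded and linear. A compact space is *monolithic* if its separable subspaces are metrizable. The *height* $\operatorname{ht}K$ of a scattered compactum is the least $\alpha$ for which the Cantor–Bendixson derivative $K^{(\alpha)}$ is empty. It is a successor ordinal if $K\ne\emptyset$. Arithmetic on ordinals is ordinal arithmetic.

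A Banach space $X$ has the *separable complementation property* (SCP) if every separable subspace lies in a complemented separable subspace. It has the *controlled SCP* if for all countable $F\subseteq X$ and $G\subseteq X^*$ there is a projection $P$ with separable range such that $F\subseteq PX$ and $G\subseteq P^*X^*$.

### Known results

The controlled SCP implies that $(B_{X^*},w^*)$ is monolithic [5, Proposition 3.3]. After that proposition, Ferrer, Koszmider and Kubiś raise the question of the converse. It was known for $X=C(K)$ in the following cases.

* $K=K_{\mathcal A}$, where $\mathcal A$ is an almost disjoint family of countable sets [5, Theorem 1.4]. In this case monolithicity of $K$, monolithicity of the dual ball, the controlled SCP and the weak Lindelöf property of $C(K)$ are all equivalent.
* $K$ contains no copy of $[0,\omega^\omega]$ and is first countable at all but finitely many points (Ferrer [3]).
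* $K$ is the one-point compactification of a first countable, locally compact scattered space (Ferrer [4]).
* $K$ is a compact line (Kalenda and Kubiś [7]).

The first three results require first countability outside a finite set. For scattered $K$ this forces $\operatorname{ht}K\le\omega_1+1$, and it is a real restriction already at height 3.

In related work, Correa [1] proved that if $X$ has a monolithic dual ball, then every $c_0$-valued operator on a subspace of $X$ extends to $X$. Plebanek [9] showed under $\diamondsuit$ that a nonmetrizable compactum supporting a measure can have a monolithic space of probability measures. I know of no earlier ZFC counterexample to the question in [5].

### New results

The theorems below need no assumptions on character or cardinality, and no axioms beyond ZFC.

**Theorem A.** *Let $K$ be a monolithic scattered compactum of countable height. For every countable $S\subseteq K$ and every continuous map $q$ from $K$ to a metrizable space, there is a continuous retraction $r\colon K\to K$ with countable range such that $S\subseteq r(K)$ and $q\circ r=q$.*

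**Theorem B.** *For a scattered compactum $K$ with $\operatorname{ht}K<\omega_1\cdot\omega$, the following are equivalent:*

1. *$K$ is monolithic;*
2. *$C(K)$ has the controlled SCP;*
3. *the dual unit ball of $C(K)$ is weak\* monolithic.*

*If they hold and $\operatorname{ht}K<\omega_1\cdot(m+1)$, where $m<\omega$, then the projections in (2) can be chosen of norm at most $2\cdot4^m-1$.*

**Theorem C.**

(a) *For each integer $m\ge1$ there are a monolithic scattered compactum $K_m$ of height $\omega_1\cdot m+1$ and a countable set $F\subseteq C(K_m)$ such that every operator on $C(K_m)$ that has separable range and fixes $F$ pointwise has norm at least $m+1$.*

(b) *There is a monolithic scattered compactum $K$ of cardinality $\aleph_1$ and height $\omega_1\cdot\omega+1$ such that $C(K)$ fails the SCP, although its dual unit ball is weak\* monolithic.*

Thus Theorem B fails at the first height it does not cover. So does Theorem A, by Theorem C(a) with $m=1$. Theorem C(a) also shows that the bounds in Theorem B must tend to infinity with $m$, although we do not claim that $2\cdot4^m-1$ is the best bound. Theorem C(b) answers the question from [5] negatively, even for Asplund spaces of the form $C(K)$.

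For countable height, the weak Lindelöf property can be added to the list in Theorem B. Its equivalence with monolithicity goes back to Pol and Sokolov (see [10, 12]) and is not claimed as new. A short proof is included in Section 7.

## 2. Preliminaries

We use three standard facts about a scattered compactum $K$.

**(P1)** The space $K$ is zero-dimensional, it is metrizable if and only if it is countable, and $C(K)^*=\ell_1(K)$ (for the last statement see [11]). So $K$ is monolithic if and only if its countable subsets have countable closures. Every open $F_\sigma$ subset of $K$ is the union of a sequence of pairwise disjoint clopen sets. Empty terms are allowed in such sequences.

**(P2)** The *rank* of $x\in K$ is the ordinal $\beta$ with $x\in K^{(\beta)}\setminus K^{(\beta+1)}$. Every point has a neighbourhood in which all other points have smaller rank. Conversely, suppose that an ordinal-valued function $\varphi$ on a space has this property. Then, by induction, the space is scattered and the rank is at most $\varphi$. The rank of a point in a finite product of scattered spaces is the natural (Hessenberg) sum of the ranks of its coordinates [13].

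**(P3)** If $Z\subseteq K$ is closed and $L$ is a nonempty countable compactum, then every continuous map $Z\to L$ extends to a continuous map $K\to L$. To see this, embed $L$ in $2^\omega$, extend each coordinate using a clopen subset of $K$, and compose with a retraction of $2^\omega$ onto $L$. In particular, every nonempty countable closed subset of $K$ is a retract of $K$.

We write $\mathcal N_p$ for the family of clopen neighbourhoods of $p$. For sets $E_k\subseteq K$, the notation $E_k\to p$ means that every neighbourhood of $p$ contains $E_k$ for all large $k$.

## 3. Selection lemmas

In this section $K$ is a monolithic scattered compactum of countable height. The first lemma is a covering property in the spirit of [10, 12].

**Lemma 3.1.** *Suppose that a countable set $\Phi(V)\subseteq K$ is assigned to each clopen $V\subseteq K$. Then there is a countable family $\mathcal B$ of clopen sets such that for every clopen $O$ some $V\in\mathcal B$ satisfies $O\cap\Phi(V)=V\cap\Phi(V)$.*

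*Proof.* By (P2), $h=\operatorname{ht}(K^2)$ is countable. Put $\theta=\omega^h$, a countable ordinal. Build an increasing chain $(\mathcal B_\xi)_{\xi\le\theta}$ of countable algebras of clopen sets, taking unions at limits, such that $\mathcal B_{\xi+1}$ separates the points of
$$A_\xi=\overline{\bigcup\{\Phi(V):V\in\mathcal B_\xi\}}.$$
This is possible because each $A_\xi$ is countable. We show that $\mathcal B=\mathcal B_\theta$ works.

Fix a clopen set $O$, and let
$$Z_\xi=\{(x,y)\in(A_\xi\cap O)\times(A_\xi\setminus O):\text{ no member of }\mathcal B_\xi\text{ separates }x\text{ and }y\}.$$
These sets have two properties.

(i) They are pairwise disjoint, since $\mathcal B_{\xi+1}$ separates the points of $A_\xi$.

(ii) If $\xi_k$ increases strictly to $\eta\le\theta$ and $z_k\in Z_{\xi_k}$, then every cluster point of $(z_k)$ lies in $Z_\eta$. Indeed, all $z_k$ lie in the closed set $(A_\eta\cap O)\times(A_\eta\setminus O)$, and each member of $\mathcal B_\eta$ belongs to $\mathcal B_{\xi_k}$ for all large $k$.

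Suppose that every $Z_\xi$ is nonempty. We show by induction on $\beta$ that
$$Z_{\gamma+\omega^\beta}\cap(K^2)^{(\beta)}\ne\emptyset\qquad\text{whenever }\gamma+\omega^\beta\le\theta.$$
This is clear for $\beta=0$. For $\beta>0$, choose $\beta_0\le\beta_1\le\dots<\beta$ with $\sup_k(\beta_k+1)=\beta$. The ordinals $\xi_k=\gamma+\omega^{\beta_0}+\dots+\omega^{\beta_k}$ increase strictly to $\gamma+\omega^\beta$. By induction choose $z_k\in Z_{\xi_k}\cap(K^2)^{(\beta_k)}$. These points are distinct by (i). Any cluster point therefore lies in every $(K^2)^{(\beta_k+1)}$, and hence in $(K^2)^{(\beta)}$. It lies in $Z_{\gamma+\omega^\beta}$ by (ii).

Taking $\gamma=0$ and $\beta=h$ gives a contradiction. So some $Z_\xi$ is empty. By compactness, some member $V$ of the algebra $\mathcal B_\xi$ contains $A_\xi\cap O$ and misses $A_\xi\setminus O$. Since $\Phi(V)\subseteq A_\xi$, this $V$ is as required. ∎

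**Lemma 3.2.** *Let $p\in K$, and suppose that a countable set $\Phi(U)\subseteq U$ is assigned to each $U\in\mathcal N_p$. Then there is a sequence $(U_j)$ in $\mathcal N_p$ with $\Phi(U_j)\to p$.*

*Proof.* Put $\Phi'(U)=\Phi(U)\cup\{p\}$ for $U\in\mathcal N_p$, and $\Phi'(V)=\{p\}$ for all other clopen sets $V$. Let $\mathcal B$ be given by Lemma 3.1 for $\Phi'$. If $O\in\mathcal N_p$ and $O\cap\Phi'(V)=V\cap\Phi'(V)$, then $p\in V$ and $\Phi(V)\subseteq O$. So every $O\in\mathcal N_p$ contains $\Phi(U)$ for some $U\in\mathcal B\cap\mathcal N_p$.

The set $A=\overline{\bigcup_{V\in\mathcal B}\Phi'(V)}$ is countable and compact, hence metrizable. Choose a decreasing sequence $O_j\in\mathcal N_p$ whose traces on $A$ form a base at $p$ in $A$. Then choose $U_j\in\mathcal B\cap\mathcal N_p$ with $\Phi(U_j)\subseteq O_j$. ∎

**Lemma 3.3.** *Let $p\in K$, and let $\mathcal E_k$, $k<\omega$, be nonempty families of countable subsets of $K$. Suppose that each $U\in\mathcal N_p$ contains a member of $\mathcal E_k$ for all large $k$. Then there are $E_k\in\mathcal E_k$ with $E_k\to p$.*

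*Proof.* For $U\in\mathcal N_p$, choose $k(U)$ and sets $E_k(U)\in\mathcal E_k$ contained in $U$ for all $k\ge k(U)$. Apply Lemma 3.2 to $\Phi(U)=\bigcup_{k\ge k(U)}E_k(U)$ to get a sequence $(U_j)$. Choose $k_0<k_1<\cdots$ with $k_j\ge k(U_j)$. Put $E_k=E_k(U_j)$ for $k_j\le k<k_{j+1}$, and choose $E_k\in\mathcal E_k$ arbitrarily for $k<k_0$. ∎

## 4. Proof of Theorem A

We use induction on the height, the empty space being trivial. Let $\operatorname{ht}K=\alpha+1<\omega_1$. The set $K^{(\alpha)}$ is finite. By splitting $K$ into finitely many clopen pieces, we may assume that $K^{(\alpha)}=\{p\}$.

For closed $Y\subseteq K$, call a map $g\colon Y\to K$ *admissible* if it is continuous, has countable range, and satisfies $q\circ g=q|_Y$. The inductive hypothesis gives:

**(IH)** Every clopen set $V$ with $p\notin V$ has an admissible retraction $V\to V$ whose range contains any prescribed countable subset of $V$.

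We first construct an admissible map on all of $K$ that fixes $p$, and then turn it into a retraction.

For $U\in\mathcal N_p$, let $B(U)$ be the set of points $x\ne p$ that have no clopen neighbourhood admitting an admissible map into $U$. By (IH), $B(U)\cap U=\emptyset$. The complement of $B(U)$ is therefore open, so $B(U)$ is compact. Also $B(K)=\emptyset$.

If $C$ is a compact set missing $B(U)\cup\{p\}$, then there is an admissible map $C\to U$. Indeed, cover $C$ by finitely many clopen sets that admit such maps, make these sets disjoint, and restrict the maps.

**Claim 1.** *Let $Y\subseteq K$ be closed, and let $(C_k)$ be pairwise disjoint clopen subsets of $Y$, none containing $p$. Suppose that $q$ equals $q(p)$ on $Y\setminus\bigcup_kC_k$, and that each $B(U)$ meets only finitely many $C_k$. Then some admissible map $Y\to K$ sends $Y\setminus\bigcup_kC_k$ to $p$.*

*Proof.* Let $\mathcal E_k$ consist of the ranges of admissible maps on $C_k$. By the preceding observation, Lemma 3.3 applies. It gives admissible maps $g_k\colon C_k\to K$ with $g_k(C_k)\to p$. Let $g=g_k$ on $C_k$, and let $g=p$ on the rest of $Y$. For each $U\in\mathcal N_p$, the map $g$ sends the complement of finitely many $C_k$ into $U$. So $g$ is continuous, and hence admissible. ∎

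**Claim 2.** *Suppose that $y\ne p$, that $q(y)=q(p)$, and that $y$ is not an accumulation point of any $B(U)$. Then $y$ belongs to no $B(U)$.*

*Proof.* Choose a clopen set $V$ with $y\in V$ and $p\notin V$. By (IH) there is an admissible retraction $s$ of $V$ onto a countable compact set $Y$ containing $y$. Partition $Y\setminus\{y\}$ into clopen subsets $C_k$ of $Y$. By compactness $C_k\to y$, so each $B(U)$ meets only finitely many $C_k$.

Claim 1 gives an admissible map $g\colon Y\to K$ with $g(y)=p$. For any $U\in\mathcal N_p$, the set $(g\circ s)^{-1}(U)$ is a clopen neighbourhood of $y$ on which $g\circ s$ is an admissible map into $U$. ∎

**Claim 3.** *For each open $F_\sigma$ set $W\subseteq K$ with $p\notin W$, there is an open $F_\sigma$ set $W^+\supseteq W$ with $p\notin W^+$ such that*
$$\overline{B(U)\cap W}\subseteq W^+\qquad\text{for all }U\in\mathcal N_p.$$

*Proof.* Write $W=\bigcup_nV_n$ with each $V_n$ clopen. For $U\in\mathcal N_p$, use (IH) to choose an admissible retraction of each $V_n\cap U$. Let $\Phi(U)\subseteq U$ be the union of their ranges. Take $(U_j)$ from Lemma 3.2 and put
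$$W^+=W\cup\bigcup_j(K\setminus U_j).$$
Given $U\in\mathcal N_p$, choose $j$ with $\Phi(U_j)\subseteq U$. Each $V_n\cap U_j$ then admits an admissible map into $U$, so it misses $B(U)$. Hence $B(U)\cap W$ lies in the closed set $K\setminus U_j\subseteq W^+$. ∎

**An admissible map on $K$.** Define open $F_\sigma$ sets $W_\beta$, for $\beta\le\alpha$, by
$$W_0=\{x:q(x)\ne q(p)\},\qquad W_{\beta+1}=W_\beta^+,$$
taking unions at limits. These unions are countable because $\alpha<\omega_1$. No $W_\beta$ contains $p$.

We show by induction on $\beta\le\alpha$ that every point of $\bigcup_UB(U)$ of rank less than $\beta$ lies in $W_\beta$. Only successor steps need an argument. Let $y\in\bigcup_UB(U)$ have rank $\beta<\alpha$. We may assume that $y\notin W_0$. By Claim 2, $y$ is an accumulation point of some $B(U)$. All points other than $y$ in some neighbourhood of $y$ have rank less than $\beta$. Hence
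$$y\in\overline{B(U)\cap W_\beta}\subseteq W_{\beta+1},$$
which completes the induction.

All points other than $p$ have rank less than $\alpha$, so every $B(U)$ lies in $W_\alpha$. Partition $W_\alpha$ into clopen sets $C_k$. Each $B(U)$ is compact, so it meets only finitely many of them. Claim 1 with $Y=K$ now gives an admissible map $g\colon K\to K$ with $g(p)=p$.

**The retraction.** The set $L=\overline{g(K)\cup S}$ is countable and contains $p$. Cover $L\setminus\{p\}$ by pairwise disjoint clopen sets $O_k\subseteq K$ that do not contain $p$, and put $L_k=L\cap O_k$. By compactness $L_k\to p$.

Let $\mathcal E_k$ consist of all sets $s(V)\cup g(V)$, where $V$ is clopen, $L_k\subseteq V\subseteq O_k$, and $s\colon V\to V$ is an admissible retraction fixing $L_k$ pointwise. These families are nonempty by (IH).

If $U\in\mathcal N_p$, then $L_k\subseteq U\cap g^{-1}(U)$ for all large $k$. For such $k$, applying (IH) to $V=O_k\cap U\cap g^{-1}(U)$ gives a member of $\mathcal E_k$ contained in $U$. So Lemma 3.3 yields pairs $(V_k,s_k)$ as above with
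$$s_k(V_k)\cup g(V_k)\to p.$$
Define $r=s_k$ on $V_k$, and $r=g$ outside $\bigcup_kV_k$.

To check continuity, let $C\subseteq K$ be clopen. For all large $k$, the set $s_k(V_k)\cup g(V_k)$ lies entirely in $C$ or entirely outside $C$. The symmetric difference of $r^{-1}(C)$ and $g^{-1}(C)$ is therefore a finite union of clopen sets. So $r^{-1}(C)$ is clopen, and $r$ is continuous.

Clearly $q\circ r=q$. The range of $r$ lies in the countable set $L\cup\bigcup_ks_k(V_k)$, and $r$ fixes this set pointwise. Since $S\subseteq L$, the map $r$ is the required retraction. ∎

## 5. Proof of Theorem B

Call a scattered compactum $K$ *$\lambda$-good* if for all countable $F\subseteq C(K)$ and $S\subseteq K$ there is a projection $P$ on $C(K)$, with separable range and $\|P\|\le\lambda$, such that
$$Pf=f\quad(f\in F),\qquad (Ph)(s)=h(s)\quad(h\in C(K),\ s\in S).$$
The second condition says that $P^*$ fixes $\ell_1(S)$. So, by (P1), if $K$ is $\lambda$-good then $C(K)$ has the controlled SCP with projections of norm at most $\lambda$.

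Every monolithic scattered compactum of countable height is 1-good. Indeed, apply Theorem A to $q=(f)_{f\in F}\colon K\to\mathbb R^F$ and put $Ph=h\circ r$.

The next proposition raises the height by $\omega_1$. The correction on a set of cluster points in its proof follows the idea of Veech's proof of Sobczyk's theorem [14].

**Proposition 5.1.** *Let $K$ be a monolithic scattered compactum, and let $Z\subseteq K$ be a nonempty closed subspace of countable height. If every clopen subset of $K$ disjoint from $Z$ is $\lambda$-good, then $K$ is $(4\lambda+3)$-good.*

*Proof.* We use the following observation twice. If $Q$ is a projection and $D$ is a projection on the space $\ker Q$, then $Q+D(I-Q)$ is a projection with range $\operatorname{ran}Q\oplus\operatorname{ran}D$.

Fix countable sets $F\subseteq C(K)$ and $S\subseteq K$.

*Step 1.* By Theorem A there is a retraction $r$ of $Z$ onto a countable compact set $M$ such that $f\circ r=f|_Z$ for all $f\in F$. By (P3), extend $r$ to a retraction $\rho\colon K\to M$. Then $Qh=h\circ\rho$ is a norm-one projection with separable range, and $\ker Q=\{h:h|_M=0\}$.

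The open $F_\sigma$ set
$$W=\bigcup_{f\in F}\{x:(f-Qf)(x)\ne0\}$$
misses $Z$. Partition $W$ into clopen sets $V_k$. For each $k$, choose a projection $P_k$ on $C(V_k)$ witnessing $\lambda$-goodness for the functions $(f-Qf)|_{V_k}$, $f\in F$, and the set $S\cap V_k$.

There is a countable set $L_k\subseteq V_k$ such that
$$\|P_kh\|\le\lambda\sup_{x\in L_k}|h(x)|\qquad(h\in C(V_k)).\tag{1}$$
Indeed, take countably many functionals $\mu$ of norm at most one that norm the separable range of $P_k$, and let $L_k$ be the set of all atoms of the measures $P_k^*\mu$.

*Step 2.* Put
$$L=\overline{M\cup S\cup\textstyle\bigcup_kL_k}\setminus W.$$
By monolithicity, $L$ is a countable compact set. It contains $M$ and $S\setminus W$. Choose a retraction $\sigma\colon K\to L$ and put $Rh=h\circ\sigma$. This is a norm-one projection with separable range, and $\ker R=\{h:h|_L=0\}$.

If points are chosen from infinitely many different sets $L_k$, one from each, then all their cluster points lie in $L$. Hence $\sup_{L_k}|h|\to0$ for every $h\in\ker R$. By (1), the disjointly supported series
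$$Dh=\sum_kP_k(h|_{V_k})\qquad(h\in\ker R),$$
with each term extended by zero, converges uniformly. Its sum vanishes outside $W$, so it lies in $\ker R$. Thus $D$ is a projection on $\ker R$ with separable range and $\|D\|\le\lambda$.

It follows that $P'=R+D(I-R)$ is a projection with separable range and norm at most $1+2\lambda$. It has two further properties.

* For $f\in F$, the function $f-Qf$ vanishes outside $W$ and is fixed by $D$. So it is fixed by $P'$.
* We have $(P'h)(x)=h(x)$ for all $h\in C(K)$ and all $x\in L\cup S$. For $x\in L$, this holds because $\sigma(x)=x$ and $x\notin W$. For $x\in S\cap V_k$, it follows from the choice of $P_k$.

*Step 3.* Since $M\subseteq L$, the second property shows that $P'$ maps $\ker Q$ into itself. Therefore
$$P=Q+P'(I-Q)$$
is a projection with separable range, and $\|P\|\le1+2(1+2\lambda)=4\lambda+3$. The two properties of $P'$ give $Pf=f$ for $f\in F$, and $(Ph)(s)=h(s)$ for $h\in C(K)$ and $s\in S$. ∎

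*Proof of Theorem B.* Put $\lambda_m=2\cdot4^m-1$, so that $\lambda_0=1$ and $\lambda_m=4\lambda_{m-1}+3$. We show by induction on $m$ that every monolithic scattered compactum $K$ with $\operatorname{ht}K<\omega_1\cdot(m+1)$ is $\lambda_m$-good. The case $m=0$ was noted above.

Let $m\ge1$ and put $Z=K^{(\omega_1\cdot m)}$. Then $Z$ has countable height. A clopen set $V$ missing $Z$ satisfies $V^{(\omega_1\cdot m)}=\emptyset$. By compactness $\operatorname{ht}V<\omega_1\cdot m$, so $V$ is $\lambda_{m-1}$-good. If $Z=\emptyset$, take $V=K$. Otherwise apply Proposition 5.1.

This proves (1)⇒(2) with the stated bound. The implication (2)⇒(3) holds for every Banach space [5, Proposition 3.3]. Finally, (3)⇒(1) holds because $K$ embeds in the dual ball. ∎

## 6. Proof of Theorem C

We identify each ordinal with the set of its predecessors, and we identify $\mathcal P(\omega_1)$ with the compact space $2^{\omega_1}$.

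The construction combines an almost decreasing $\omega_1$-sequence of subsets of $\omega$ with finite sets that converge to initial segments of $\omega_1$. Such finite sets arise from Todorčević's $\varrho$-functions. Hájek, Russo, Somaglia and Todorčević [6] used them to build a scattered compactum for a different purpose. The properties we need have a short direct proof.

**Lemma 6.1.** *There are sets $F_n(\alpha)\subseteq\alpha+1$, for $n<\omega$ and $\alpha<\omega_1$, such that:*

(a) *$|F_n(\alpha)|\le n+1$;*

(b) *if $\beta\in F_n(\alpha)$, then $F_n(\beta)\subseteq F_n(\alpha)$;*

(c) *each $\beta\le\alpha$ belongs to $F_n(\alpha)$ for all large $n$.*

*Proof.* We use recursion on $\alpha$, also ensuring that $|F_n(\alpha)|/n\to0$. Put $F_n(0)=\{0\}$. For $\alpha>0$, write $\alpha=\{\beta_i:i<\omega\}$, allowing repetitions. Choose $n_1<n_2<\cdots$ such that
$$1+\sum_{i<k}|F_n(\beta_i)|\le n/k\qquad\text{for all }n\ge n_k.$$
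Put $F_n(\alpha)=\{\alpha\}$ for $n<n_1$, and
$$F_n(\alpha)=\{\alpha\}\cup\bigcup_{i<k}F_n(\beta_i)\qquad\text{for }n_k\le n<n_{k+1}.$$
All the requirements are preserved. ∎

### The space $H$

Choose infinite sets $a_\alpha$ of even numbers, for $\alpha<\omega_1$, such that $a_\alpha\setminus a_\beta$ is finite whenever $\beta<\alpha$, and each $a_\alpha\setminus a_{\alpha+1}$ is infinite. To do so, split the current set into two infinite parts at successor stages, and take an infinite pseudo-intersection at limit stages.

Put $A_n=\{\alpha:n\in a_\alpha\}$. Define closed subsets of $\mathcal P(\omega_1)$ by
$$
\begin{aligned}
H_n&=\{x\subseteq A_n:\ |x|\le n+1,\ \ F_n(\alpha)\cap A_n\subseteq x\text{ for all }\alpha\in x\}&&(n<\omega\text{ even}),\\
H_n&=\{\omega_1\}&&(n<\omega\text{ odd}),\\
H_\omega&=\{\gamma:\gamma\le\omega_1\}.
\end{aligned}
$$
The set $H_\omega$ consists of the initial segments of $\omega_1$, and it is homeomorphic to $[0,\omega_1]$. Let
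$$H=\{(n,x):n\le\omega,\ x\in H_n\}\subseteq[0,\omega]\times\mathcal P(\omega_1).$$

**Lemma 6.2.** *The space $H$ is a monolithic scattered compactum of cardinality $\aleph_1$ and height $\omega_1+1$.*

*Proof.* The cardinality is clear. Each $H_n$ is closed, so for compactness it suffices to show that $(\omega,x)\notin\overline H$ when $x$ is not an initial segment. Choose $\beta<\alpha$ with $\alpha\in x$ and $\beta\notin x$. For all large $n$ we have $\beta\in F_n(\alpha)$, and $\alpha\in A_n$ implies $\beta\in A_n$. So for all large $n\le\omega$, every member of $H_n$ that contains $\alpha$ also contains $\beta$. This gives a neighbourhood of $(\omega,x)$ that misses $H$.

Every countable subset of $H$ lies, for some $\delta<\omega_1$, in the countable closed set
$$\{(n,x)\in H:x\subseteq\delta\text{ or }x=\omega_1\}.$$
Thus $H$ is monolithic.

Define $\varphi(n,x)=n+1-|x|$ for even $n<\omega$, $\varphi(n,x)=0$ for odd $n$, and $\varphi(\omega,\gamma)=\omega+\gamma$. Every point has a neighbourhood in which $\varphi$ is smaller at all other points:

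* for $(n,x)$ with $n<\omega$, use $\{(n,y)\in H:x\subseteq y\}$;
* for $(\omega,\gamma)$ with $\gamma<\omega_1$, use $\{(k,y)\in H:\gamma\notin y\}$;
* for $(\omega,\omega_1)$, use $H$.

By (P2), $H$ is scattered and $\operatorname{ht}H\le\omega_1+1$. Equality holds because $H$ contains a copy of $[0,\omega_1]$. ∎

### The lower bound

For $m\ge1$ let $K_m=H^m$. Countable subsets of $K_m$ have countable closures, and $\operatorname{ht}K_m=\omega_1\cdot m+1$ by (P2).

For $n<\omega$, the set $D_n=\{n\}\times H_n$ is clopen in $H$. A *box* is a set of the form
$$D_{n_1}\times\dots\times D_{n_j}\times H^{m-j},\qquad0\le j\le m.$$
There are countably many boxes, and $K_m$ itself is one of them. So Theorem C(a) follows from the next proposition. Its iteration is modelled on Ditor's lower estimates for averaging operators [2].

**Proposition 6.3.** *Let $T$ be an operator on $C(K_m)$ with separable range such that $T1_R=1_R$ for every box $R$. Then $\|T\|\ge m+1$.*

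*Proof.* By the Stone–Weierstrass theorem, each continuous function on $K_m\subseteq([0,\omega]\times2^{\omega_1})^m$ depends on only countably many coordinates. The range of $T$ is separable, so there is $\delta<\omega_1$ such that the value of any $g\in\operatorname{ran}T$ at $((n_i,x_i))_{i\le m}$ depends only on $((n_i,x_i\cap\delta))_{i\le m}$.

Put $e=(\omega,\omega_1)$ and $e'=(\omega,\delta+1)$. Then replacing a coordinate $e$ by $e'$ does not change the value of any $g\in\operatorname{ran}T$.

Partition $H$ into the clopen sets
$$E_0=\{(n,x)\in H:\delta+1\in x\},\qquad E_1=H\setminus E_0.$$
Let $N_0$ be the set of odd numbers, and let $N_1=a_\delta\setminus a_{\delta+1}$. Both sets are infinite. Since $\delta+1\notin A_n$ for $n\in N_1$, we have
$$D_n\subseteq E_i\qquad(n\in N_i,\ i=0,1).\tag{2}$$

Put $u_n=(n,\omega_1)$ for $n\in N_0$, and $u_n=(n,F_n(\delta)\cap A_n)$ for $n\in N_1$. By Lemma 6.1(a) and (b), $u_n\in D_n$. Along $N_0$ we have $u_n\to e$. Along $N_1$ we have $u_n\to e'$, because $F_n(\delta)\subseteq\delta+1$ and each $\beta\le\delta$ belongs to $F_n(\delta)\cap A_n$ for all large $n\in a_\delta$. Consequently, with all other coordinates fixed,
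$$\lim_{n\in N_i}g(\dots,u_n,\dots)=g(\dots,e,\dots)\qquad(g\in\operatorname{ran}T,\ i=0,1).\tag{3}$$

Fix $t<1/2$. We choose integers $n_1,\dots,n_m$ and clopen sets $C_1,\dots,C_m\subseteq K_m$ recursively. Write
$$z_j=(u_{n_1},\dots,u_{n_j},e,\dots,e),\qquad R_j=D_{n_1}\times\dots\times D_{n_j}\times H^{m-j},$$
so that $z_j\in R_j$. At stage $j$ we require that $C_1,\dots,C_j,R_j$ be pairwise disjoint and that
$$(T1_{C_l})(z_j)>t\qquad(1\le l\le j).\tag{4}$$
There is nothing to check at stage 0.

Suppose that stage $j<m$ is complete. For $i=0,1$, let $R^i$ be the set of points of $R_j$ whose $(j+1)$-st coordinate lies in $E_i$. Then
$$(T1_{R^0})(z_j)+(T1_{R^1})(z_j)=1_{R_j}(z_j)=1.$$
Choose $i$ with $(T1_{R^{1-i}})(z_j)\ge1/2$, and put $C_{j+1}=R^{1-i}$. By (3), condition (4) holds at stage $j+1$ for any sufficiently large $n_{j+1}\in N_i$. By (2) we have $R_{j+1}\subseteq R^i$, so disjointness is preserved.

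Finally, put $C=C_1\cup\dots\cup C_m\cup R_m$ and $f=2\cdot1_C-1$. Then $\|f\|=1$ and
$$(Tf)(z_m)>2(mt+1)-1=2mt+1.$$
Letting $t\to1/2$ gives $\|T\|\ge m+1$. ∎

*Proof of Theorem C(b).* Let $K$ be the one-point compactification of the disjoint sum of the spaces $K_m$, $m\ge1$. It is scattered and monolithic, and it has cardinality $\aleph_1$. Its derivative of order $\omega_1\cdot\omega$ consists of the added point, so $\operatorname{ht}K=\omega_1\cdot\omega+1$.

Any countably many measures in $B_{C(K)^*}$ are carried by a single countable compact set $L$. They therefore lie in a weak\* compact metrizable copy of $B_{C(L)^*}$. So the dual ball is monolithic.

Suppose that $P$ is a projection on $C(K)$ whose range is separable and contains the indicators of all boxes of all the spaces $K_m$. Define an operator on $C(K_m)$ by extending a function by zero, applying $P$, and restricting to $K_m$. This operator satisfies the hypotheses of Proposition 6.3 and has norm at most $\|P\|$. Hence $\|P\|\ge m+1$ for every $m$, which is impossible. There are only countably many boxes, so $C(K)$ fails the SCP. ∎

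## 7. The weak Lindelöf property

For completeness we prove the known equivalence mentioned in the introduction. Together with Theorem B, it extends all the topological and Banach space conditions of [5, Theorem 1.4] to every scattered compactum of countable height.

**Proposition 7.1** (Pol, Sokolov). *A scattered compactum $K$ of countable height is monolithic if and only if $C(K)$ is weakly Lindelöf.*

*Proof.* Suppose that $K$ is monolithic. Give the family $\mathcal C$ of clopen subsets of $K$ the topology whose basic open sets are $\{O:O\cap A=V\cap A\}$, with $V\in\mathcal C$ and $A$ countable. This space is zero-dimensional and Hausdorff, and its $G_\delta$ sets are open. It is Lindelöf by Lemma 3.1. By Noble's theorem [8], a countable product of regular Lindelöf spaces in which $G_\delta$ sets are open is Lindelöf. So $\mathcal C^\omega$ is Lindelöf.

By (P1), the map
$$(V_n)_{n<\omega}\mapsto\sum_{n<\omega}\tfrac13\left(\tfrac23\right)^n1_{V_n}$$
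is continuous from $\mathcal C^\omega$ to $C(K)$ with the weak topology. Its range is $\{f:0\le f\le1\}$. Indeed, given such an $f$, choose a clopen set $V_0$ with $\{f\ge2/3\}\subseteq V_0\subseteq\{f>1/3\}$. Then $0\le f-\frac131_{V_0}\le\frac23$, and we can iterate. So this order interval is weakly Lindelöf, and hence so is $C(K)$.

Now suppose that $K$ is not monolithic and that $C(K)$ is weakly Lindelöf. Restriction to a closed subspace is a weakly continuous surjection, so we may assume that $K$ is separable and uncountable. Let $\beta$ be the least rank attained by uncountably many points. Then $0<\beta<\omega_1$, and $W=K\setminus K^{(\beta)}$ is countable, open and not compact. Write $W=\{w_k:k<\omega\}$, and partition $W$ into nonempty clopen sets $C_n$, $n<\omega$.

For $X\subseteq W$, let $N_X(n)$ be the number of sets $C_j$ that meet $X\cap\{w_0,\dots,w_n\}$. Put
$$f_X(w)=1_X(w)+\frac1{1+N_X(n)}\qquad(w\in C_n).$$
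The map $X\mapsto f_X$ is continuous from $2^W$ to $\mathbb R^W$, so its range is compact. For no $X$ does $\sup_{C_n}f_X$ tend to zero, since either $X$ meets infinitely many $C_n$ or $N_X$ is bounded.

For each $y$ of rank $\beta$, choose a clopen set $V_y$ with $V_y\cap K^{(\beta)}=\{y\}$. Since $y$ is not isolated, $V_y$ meets infinitely many $C_n$. Therefore
$$g_y=1_{V_y}+\sum_n\frac{1_{C_n}}{1+N_{V_y\cap W}(n)}$$
belongs to $C(K)$.

By the Lindelöf property, the uncountable set of all $g_y$ has a weak accumulation point $g$. Then $g$ vanishes on $K^{(\beta)}$, so $\sup_{C_n}|g|\to0$. But $g|_W=f_X$ for some $X$, a contradiction. ∎

This equivalence also stops at countable height. The space $[0,\omega_1]$ is monolithic. In $C[0,\omega_1]$, the nonempty weakly closed sets $\{f:f|_{[0,\alpha]}=0,\ f(\omega_1)=1\}$, for $\alpha<\omega_1$, decrease and have empty intersection. So $C[0,\omega_1]$ is not weakly Lindelöf.

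## References

1. C. Correa, *On the $c_0$-extension property*, Studia Math. 256 (2021); arXiv:1912.08564.
2. S. Z. Ditor, *Averaging operators in $C(S)$ and lower semicontinuous sections of continuous maps*, Trans. Amer. Math. Soc. 175 (1973), 195–208.
3. J. Ferrer, *The controlled separable complementation property and monolithic compacta*, Banach J. Math. Anal. 8 (2014), no. 2.
4. J. Ferrer, *A note on monolithic scattered compacta*, J. Math. Anal. Appl. 421 (2015).
5. J. Ferrer, P. Koszmider and W. Kubiś, *Almost disjoint families of countable sets and separable complementation properties*, J. Math. Anal. Appl. 401 (2013); arXiv:1209.0199. Numbering refers to the arXiv version.
6. P. Hájek, T. Russo, J. Somaglia and S. Todorčević, *An Asplund space with norming Markuševič basis that is not weakly compactly generated*, Adv. Math. 392 (2021); arXiv:2007.14201.
7. O. Kalenda and W. Kubiś, *Complementation in spaces of continuous functions on compact lines*, J. Math. Anal. Appl. 386 (2012); arXiv:1105.4262.
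8. N. Noble, *Products with closed projections. II*, Trans. Amer. Math. Soc. 160 (1971), 169–183.
9. G. Plebanek, *Monolithic spaces of measures*, Fund. Math. 254 (2021), 335–348.
10. R. Pol, *A theorem on the weak topology of $C(X)$ for compact scattered $X$*, Fund. Math. 106 (1980), 135–140.
11. W. Rudin, *Continuous functions on compact spaces without perfect subsets*, Proc. Amer. Math. Soc. 8 (1957), 39–42.
12. G. A. Sokolov, *Lindelöf property and the iterated continuous function spaces*, Fund. Math. 143 (1993), 87–95.
13. R. Telgársky, *Derivatives of Cartesian product and dispersed spaces*, Colloq. Math. 19 (1968), 59–66.
14. W. A. Veech, *Short proof of Sobczyk's theorem*, Proc. Amer. Math. Soc. 28 (1971), 627–628.
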